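\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\huge Simply generated trees of small height}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
We determine the asymptotic number of simply generated trees of size $N$ whose height is at most $h$, or equal to $h$, when $h=o(\sqrt N)$. There is a transition at $h\asymp N^{1/3}$. Above this scale the first term of the theta law remains accurate. At this scale it acquires a factor depending on $N/h^3$, which is the inverse Laplace transform of a Fatou function. Both statements hold for every aperiodic simple family. Below this scale we obtain asymptotic equivalents for families with bounded degrees, for labelled trees, and for families whose degree generating function has a pole. For binary trees this closes the gap between the known ranges $h=\log_2N+O(1)$ and $h\gtrsim\sqrt{N/\log N}$. In particular, the proportion of binary trees of height at most $h$ is $\exp\big(-(4\pi^2+o(1))N/(h-\log_2N)^2\big)$ whenever $h-\log_2N\to\infty$ and $h=o(\sqrt N)$.

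\tableofcontents

\section{Introduction}

Counting trees by size and height is a classical problem of asymptotic enumeration, with applications to branching processes and to the analysis of algorithms. R\'enyi and Szekeres \cite{RS} showed that the height of a labelled tree of size $N$ is of order $\sqrt N$, with a limit law given by a theta function. Planar trees were treated by de Bruijn, Knuth and Rice \cite{BKR}. Flajolet and Odlyzko \cite{FO82} proved that the same law governs all the \emph{simple families} of Meir and Moon \cite{MM}, binary trees among them. For unusually tall trees, see \cite{FGOR,Luczak,ADJ}. Our subject is unusually short trees.

After a normalisation, a simple family is described by a critical offspring distribution with generating function $f$ and variance $2b$. Let $A_{h,N}$ be the probability that the corresponding branching tree has size $N$ and height at most $h$. Flajolet, Gao, Odlyzko and Richmond \cite{FGOR} proved that the theta law gives an asymptotic equivalent of $A_{h,N}$ down to heights of order $\sqrt{N/\log N}$. In the part of their range where $h=o(\sqrt N)$, it reads
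\begin{equation}\label{theta}
A_{h,N}\sim\frac{2\pi^2}{b^2h^3}\exp\Big(-\frac{\pi^2N}{bh^2}\Big).
\end{equation}
For smaller heights they give only upper bounds. At the other end, Flajolet and Odlyzko \cite{FO84} found a saddle point formula for polynomial $f$ of degree $D$, valid when $h=\log_DN+O(1)$. Labelled trees of fixed height are covered by Hayman's method \cite{Hayman}. To our knowledge, the asymptotic number of binary or labelled trees has remained unknown at all heights between these extremes.

Planar trees are an exception, because the generating function for bounded height is a ratio of Chebyshev polynomials. Durhuus and \"Unel \cite{DU} used this to study trees with weight $e^{-\mu h}$; see also \cite{Guttmann}, and \cite{ACMU} for asymptotics uniform in $h$. Two features of their analysis are our starting point. First, the difference of two consecutive truncated generating functions is a product over the levels of the tree. Second, short trees are governed by the first pole of the truncated generating function, which lies at distance of order $h^{-2}$ \emph{beyond} the critical point. For $\mu>0$ this selects heights of order $N^{1/3}$, where $A_{h-1,N}/A_{h,N}$ tends to $e^{-\mu}$.

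For binary and labelled trees the truncated generating functions are entire, so there is no such pole. We show that they nevertheless imitate one, except in a window of width $h^{-3}$, and that inside the window they converge to a solution $\Psi$ of $\Psi(w+1)=f(\Psi(w))$. The product formula controls the rest of the circle of integration. For every aperiodic simple family this gives
\begin{equation}\label{main}
A_{h,N}\sim m(\theta)\,\frac{2\pi^2}{b^2h^3}\exp\Big(-\frac{\pi^2N}{bh^2}\Big),\qquad \theta=\frac{2\pi^2N}{bh^3},
\end{equation}
when $h=o(\sqrt N)$ and $\theta$ is bounded. Here $m$ is positive and continuous, and $m(0)=1$. Thus \eqref{theta} holds for all $N^{1/3}\ll h\ll\sqrt N$.

For $h\ll N^{1/3}$ the answer depends on the behaviour of $f$ far from $1$. We obtain an asymptotic equivalent when $f$ is a polynomial, when $f(y)=e^{y-1}$, and when $f$ has a pole at its radius of convergence. In particular, the formula of \cite{FO84} remains valid for all $h=o(N^{1/3})$. As in \cite{FO84}, we leave out trees which fill all but a vanishing fraction of the complete $D$-ary tree. For a given $N$ this concerns at most one value of $h$. For other $f$ and $\log N\ll h\ll N^{1/3}$ we determine only the logarithm of $A_{h,N}$ asymptotically.

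The convergence inside the window is an instance of parabolic implosion, due to Douady and Lavaurs \cite{Douady,Lavaurs}; see \cite{Shishikura}. Its proof by an approximate Fatou coordinate is standard in complex dynamics, see e.g.\ \cite{ABDPR}. We include a proof because we need bounds that hold uniformly far outside the window. The description of Fatou coordinates by Laplace transforms goes back to \'Ecalle \cite{Ecalle}.

The material is arranged in the following way. Subsection \ref{sec:2.1} introduces the generating functions and subsection \ref{sec:2.2} the function $\Psi$. Section \ref{sec:3} treats the case $N=O(h^3)$. The generating functions are estimated in subsection \ref{sec:3.1}, and \eqref{main} is obtained in subsection \ref{sec:3.2}, see Theorem \ref{thm:cross}. Section \ref{sec:4} treats the case $N/h^3\to\infty$. After a preparatory lemma in subsection \ref{sec:4.1}, the asymptotic equivalents are proved in subsection \ref{sec:4.2}, see Theorems \ref{thm:saddle} and \ref{thm:pole}. Explicit rates of decay are deduced in subsection \ref{sec:4.3}. The proof of Proposition \ref{prop:inner} is placed in an appendix.

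\section{Preliminaries}

\subsection{Trees and generating functions}\label{sec:2.1}

Trees are finite, rooted and planar. The size of a tree is its number of vertices. Its height is its number of generations, so a single vertex has height $1$. Throughout, $f(y)=\sum_kp_ky^k$ has non-negative coefficients and radius of convergence $R$, and
\begin{equation}\label{hyp}
f(1)=f'(1)=1,\quad b:=\tfrac12f''(1)>0,\quad R>1,\quad \gcd\{k\mid p_k>0\}=1 .
\end{equation}
The weight of a tree is $\prod_vp_{k(v)}$, where $k(v)$ is the number of children of $v$. Let $A_N$ be the total weight of the trees of size $N$. Let $A_{h,N}$ and $E_{h,N}$ be the total weights of those of height at most $h$ and exactly $h$, respectively.

An aperiodic simple family is given by a degree generating function $\varphi$ for which $\tau\varphi'(\tau)=\varphi(\tau)$ has a positive root inside the disc of convergence. Setting $f(y)=\varphi(\tau y)/\varphi(\tau)$ reduces it to \eqref{hyp}. The standard examples are the following.
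\begin{center}
\begin{tabular}{llll}
family & $f(y)$ & $b$ & number of trees\\ \hline
binary & $(1+y)^2/4$ & $1/4$ & $4^NA_{h,N}$\\
labelled & $e^{y-1}$ & $1/2$ & $N!\,e^NA_{h,N}$\\
planar & $1/(2-y)$ & $1$ & $2^{2N-1}A_{h,N}$
\end{tabular}
\end{center}

The letters $c,C$ denote positive constants which may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$. Asymptotic statements refer to arbitrary sequences of pairs $(h,N)$ satisfying the hypotheses. They are therefore uniform, and in proving them we may pass to subsequences.

The series $X_h(z)=\sum_NA_{h,N}z^N$ satisfy
\begin{equation}\label{rec}
X_0=0,\qquad X_{h+1}=zf(X_h).
\end{equation}
Put $Y_h=X_h-X_{h-1}=\sum_NE_{h,N}z^N$ and $q(x,y)=\frac{f(x)-f(y)}{x-y}$. Then
\begin{equation}\label{prod}
Y_{h+1}=z\,q(X_h,X_{h-1})\,Y_h,\qquad |q(x,y)|\le f'(\max\{|x|,|y|\}).
\end{equation}
Since $q$ has non-negative coefficients, it follows that
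\begin{equation}\label{mono}
\frac{|Y_i(re^{it})|}{Y_i(r)}\le\frac{|Y_j(re^{it})|}{Y_j(r)}\qquad\text{for } i\ge j\ge1,
\end{equation}
whenever $X_i(r)$ converges.

For a given $r>0$ we write $x_j=X_j(r)$. We let $S_j$ be a random variable with generating function $X_j(rz)/x_j$, and denote its mean and variance by
\[
M_j(r)=r\frac{d}{dr}\log X_j(r),\qquad V_j(r)=r\frac d{dr}M_j(r).
\]

Finally, let $X(z)=\sum_NA_Nz^N$. It is classical \cite[Section VI.7]{FS} that $X(z)=1-\sqrt{(1-z)/b}+O(|1-z|)$ for $|z|\le1$, and that $A_N\sim(4\pi b)^{-1/2}N^{-3/2}$. Together with aperiodicity, the first relation gives
\begin{equation}\label{Xcircle}
|X(e^{it})|\le1-c\sqrt{|t|},\qquad |t|\le\pi .
\end{equation}

\subsection{The Fatou function}\label{sec:2.2}

In the coordinate $u=b(y-1)$ the map $f$ becomes
\[
g(u)=b\big(f(1+u/b)-1\big)=u+u^2+\sum_{k\ge3}g_ku^k,\qquad g_k\ge0 .
\]
In the coordinate $\xi=-1/u$ it becomes $\tilde g(\xi)=\xi+1+\alpha/\xi+O(\xi^{-2})$, where $\alpha=1-g_3$.

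The numbers $X_j(1)$ increase to $1$, so $\xi_j=1/(b(1-X_j(1)))$ is an orbit of $\tilde g$ with $\xi_j\sim j$. The increments of $\xi_j-\alpha\log\xi_j$ are $1+O(j^{-2})$. Hence
\begin{equation}\label{omega}
1-X_j(1)\asymp\frac1{j+1},\qquad\text{and}\qquad \omega:=\lim_{j\to\infty}\big(\xi_j-\alpha\log\xi_j-j\big)\ \text{ exists.}
\end{equation}

On the repelling side we use the following classical theorem, see \cite[Section 2]{Shishikura}. For $L$ large there is a univalent function $\Phi$ on $\Omega=\{\xi\mid\Re\xi<|\Im\xi|-L\}$ such that $\Phi(\tilde g(\xi))=\Phi(\xi)+1$ whenever $\xi,\tilde g(\xi)\in\Omega$, and
\begin{equation}\label{fatou}
\Phi(\xi)=\xi-\alpha\log(-\xi)+o(1)\qquad\text{as }\xi\to\infty\text{ in }\Omega .
\end{equation}
It is real on the real axis and its image contains a left half-plane. We define
\begin{equation}\label{defPsi}
\Psi(w)=1-\frac1{b\,\Phi^{-1}(w+\omega)} .
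\end{equation}
If $B$ is large, $\Psi$ is analytic near the half-plane $\Re w\le-B$ and satisfies $\Psi(w)=f(\Psi(w-1))$ there. As $w\to\infty$ in this half-plane,
\begin{equation}\label{Psiasymp}
b(\Psi(w)-1)\sim-\frac1w,\qquad b\big(\Psi(w)-\Psi(w-1)\big)\sim\frac1{w^2},
\end{equation}
where the second relation follows from the first and $g(u)-u\sim u^2$.

\section{The case $N=O(h^3)$}\label{sec:3}

\subsection{Generating functions beyond the critical point}\label{sec:3.1}

We shall integrate over circles of radius $1+O(h^{-2})$. We begin with the part of such a circle that is not too close to the positive axis.

\begin{lem}\label{lem:outer}
There are $c,K>0$ with the following property. If $0\le\log r\le\pi^2/(bh^2)$ and $K/h^2\le|t|\le\pi$, then the solution of \eqref{rec} at $z=re^{it}$ satisfies $|X_j(z)|\le1-c\sqrt{|t|}$ for all $j$.
\end{lem}

\begin{proof}
Put $\gamma_j=\max\{\sqrt{|t|},\frac1{j+1}\}$. We have both $|X_j(e^{it})|\le X_j(1)$ and $|X_j(e^{it})|\le|X(e^{it})|+1-X_j(1)$. By \eqref{Xcircle} and \eqref{omega} there is thus $c_1>0$ with
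\[
|X_j(e^{it})|\le1-2c_1\gamma_j .
\]
By convexity, $f'(1-x)\le1-c_2x$ on $[0,1]$, where $c_2=1-p_1>0$. Let $\delta_j=|X_j(z)-X_j(e^{it})|$. If $\delta_j\le c_1\gamma_j$, then \eqref{rec} gives
\[
\delta_{j+1}\le r-1+(1-c_1c_2\gamma_j)\delta_j .
\]
For $K$ large we have $r-1\le c_1^2c_2|t|$. Since $\gamma_j$ is non-increasing, induction yields $\delta_j\le(r-1)/(c_1c_2\gamma_j)\le c_1\gamma_j$. Hence $|X_j(z)|\le1-c_1\gamma_j$.
\end{proof}

From now on $K$ is fixed. Given $h$ and a real $w_0\in[-h,-B]$, we set
\begin{equation}\label{param}
r=\exp\frac{\pi^2}{b(h-w_0)^2},\quad z=re^{it},\quad \eps=\sqrt{b(\log r+it)},\quad w=h-\frac\pi\eps,
\end{equation}
where $\Re\eps>0$. For $|t|\le K/h^2$, Taylor expansion gives
\begin{equation}\label{wexp}
w=w_0+i\,\frac{b(h-w_0)^3}{2\pi^2}\,t+O(h^5t^2).
\end{equation}
The next result takes the place of the Chebyshev formula. It is proved in the appendix.

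\begin{prop}\label{prop:inner}
There are constants $B$ and $h_0\ge4B$ such that the following statements hold for $h\ge h_0$, $w_0\in[-h,-B]$ and $|t|\le K/h^2$.
\begin{itemize}
\item[i)] The series $X_h(r)$ converges, $|w|\asymp|w_0|+h^3|t|$, and
\[
|X_h(z)-1|\le\frac C{|w|},\qquad |Y_h(z)|\le\frac C{|w|^2},\qquad Y_{\lfloor h/2\rfloor}(r)\le\frac C{h^2}.
\]
\item[ii)] If $|w|\to\infty$ and $w/h\to0$, then $b\,w^2Y_h(z)\to1$.
\item[iii)] If $h\to\infty$ and $w\to w_\infty\in\mathbb C$, then $X_h(z)\to\Psi(w_\infty)$ and $X_{h-1}(z)\to\Psi(w_\infty-1)$.
\end{itemize}
\end{prop}

Note that $\Re w_\infty\le-B$ in iii), by i) and \eqref{wexp}.

\begin{cor}\label{cor:dom}
For $h\ge h_0$, $w_0\in[-h,-B]$ and all $|t|\le\pi$,
\begin{equation}\label{dom}
|Y_h(re^{it})|\le\frac{C}{(|w_0|+h^3|t|)^2}.
\end{equation}
\end{cor}

\begin{proof}
Only $|t|\ge K/h^2$ remains. Apply \eqref{prod} and Lemma \ref{lem:outer} to the levels between $\lfloor h/2\rfloor$ and $h$. This gives
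\[
|Y_h(z)|\le Y_{\lfloor h/2\rfloor}(r)\,r^h e^{-ch\sqrt{|t|}}\le Ch^{-2}(h^2|t|)^{-2},
\]
which suffices because $|w_0|\le h\le h^3|t|/K$.
\end{proof}

\subsection{The crossover function and the number of trees}\label{sec:3.2}

Put $m(0)=1$ and, for $\theta>0$,
\begin{equation}\label{defm}
m(\theta)=\frac b{1-e^{-\theta}}\cdot\frac1{2\pi i}\int_{-B-i\infty}^{-B+i\infty}\big(\Psi(w)-\Psi(w-1)\big)e^{-\theta w}\,dw .
\end{equation}
By \eqref{Psiasymp} the integral converges absolutely, and the line of integration may be moved to the left. The function $m$ is continuous on $[0,\infty)$. To see this at $0$, substitute $w=-B-(1-i\eta)/\theta$ and use dominated convergence together with
\begin{equation}\label{one}
\frac1{2\pi}\int_{\mathbb R}\frac{e^{1-i\eta}}{(1-i\eta)^2}\,d\eta=1 .
\end{equation}
Whenever $h$ and $N$ are given, $\theta$ stands for $2\pi^2N/(bh^3)$.

\begin{lem}\label{lem:E}
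If $N/h^2\to\infty$ and $\theta$ is bounded, then
\[
E_{h,N}=\big(m(\theta)+o(1)\big)(1-e^{-\theta})\,\frac{2\pi^2}{b^2h^3}\exp\Big(-\frac{\pi^2N}{bh^2}\Big).
\]
\end{lem}

\begin{proof}
We may assume $\theta\to\theta_\infty$. Take $w_0=-B-1/\theta$ in \eqref{param}. Since $\theta h\to\infty$, we have $w_0=o(h)$ and $\theta w_0^2/h\to0$, so that
\[
r^{-N}\sim\exp\Big(-\frac{\pi^2N}{bh^2}-\theta w_0\Big).
\]
Cauchy's formula with $t=\eta/N$ reads
\[
E_{h,N}=\frac{r^{-N}}{2\pi N}\int_{-\pi N}^{\pi N}Y_h(re^{i\eta/N})\,e^{-i\eta}\,d\eta .
\]
By \eqref{dom} the integrand is bounded by $C\theta^2/(1+|\eta|)^2$. For fixed $\eta$ we have $\theta w=\theta w_0+i\eta+o(1)$ by \eqref{wexp}.

If $\theta_\infty>0$, Proposition \ref{prop:inner} iii) allows us to replace $Y_h$ by $\Psi(w)-\Psi(w-1)$. The claim then follows from \eqref{defm} and $\theta/N=2\pi^2/(bh^3)$. If $\theta_\infty=0$, Proposition \ref{prop:inner} ii) gives $b\,\theta^{-2}Y_h\to(1-i\eta)^{-2}$, and the claim follows from \eqref{one}.
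\end{proof}

To turn this into an asymptotic equivalent we need to know that $m$ has no zeros.

\begin{lem}\label{lem:m}
The function $m$ is strictly positive, and for $\Re w<-B$
\begin{equation}\label{laplace}
b(\Psi(w)-1)=\int_0^\infty m(\theta)e^{\theta w}\,d\theta .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:E} shows that $m\ge0$. The integral in \eqref{defm} is $O(e^{B\theta})$. It vanishes for $\theta<0$, as is seen by moving the line to the left. Fourier inversion therefore gives
\[
b\big(\Psi(w)-\Psi(w-1)\big)=\int_0^\infty(1-e^{-\theta})m(\theta)e^{\theta w}d\theta .
\]
Summing this identity at $w,w-1,w-2,\dots$ we obtain \eqref{laplace}.

By uniqueness of Laplace transforms, the equation $\Psi(w+1)=f(\Psi(w))$ becomes
\begin{equation}\label{conv}
(e^\theta-1)\,m=m*m+\sum_{k\ge3}g_k\,m^{*k}
\end{equation}
almost everywhere. Hence $(e^\theta-1)m\ge m*m$ everywhere, by continuity. Since $m(0)=1$, the right-hand side would be positive at a first zero of $m$. So there is no zero.
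\end{proof}

The sum over heights is controlled by the following bound, in which $\theta$ may be large. We write $Q(h)=\pi^2N/(b(h+B)^2)$.

\begin{lem}\label{lem:upper}
There is $C_0$ such that, for $N\ge C_0h^2$ and $0\le i\le h-h_0$,
\[
A_{h-i,N}\le C(1+\theta)\,h^{-3}e^{-Q(h)-\theta i/4}.
\]
\end{lem}

\begin{proof}
Choose $C_0$ so that $\theta h\ge2$ and $Q(h)\ge1$. With $w_0=-B-1/\theta$ we have $r^{-N}\le e^{1-Q(h)}$, and \eqref{dom} gives $E_{h,N}\le C\theta h^{-3}e^{-Q(h)}$. Applied at a height $l\in[h_0,h]$, this reads
\[
E_{l,N}\le C\theta h^{-3}(h/l)^6e^{-Q(l)}.
\]
For $l=h_0$ the same bound holds for $A_{h_0,N}$, by $A_{h_0,N}\le X_{h_0}(r)r^{-N}$ with $w_0=-B$.

By convexity, $Q(l)-Q(h)\ge\theta(h-l)/2$. Also $Q(l)-Q(h)\ge(h/2l)^2-1$. Half of the difference therefore absorbs the factor $(h/l)^6$, and the bound becomes $C\theta h^{-3}e^{-Q(h)-\theta(h-l)/4}$. Summation over $l\le h-i$ finishes the proof.
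\end{proof}

\begin{thm}\label{thm:cross}
Assume \eqref{hyp}. If $N/h^2\to\infty$ and $\theta=2\pi^2N/(bh^3)$ is bounded, then
\[
A_{h,N}\sim m(\theta)\,\frac{2\pi^2}{b^2h^3}\exp\Big(-\frac{\pi^2N}{bh^2}\Big),\qquad E_{h,N}\sim(1-e^{-\theta})A_{h,N}.
\]
\end{thm}

\begin{proof}
Call the claimed equivalent of $A_{h,N}$ simply $T$. Fix $L>0$ and let $i=\lceil L/\theta\rceil$, which is $o(h)$. Lemmas \ref{lem:E} and \ref{lem:m} give $E_{h-l,N}\sim(1-e^{-\theta})e^{-\theta l}\,T$ uniformly for $0\le l<i$. The sum of these terms is $(1-e^{-\theta i}+o(1))T$. By Lemma \ref{lem:upper}, $A_{h-i,N}\le Ce^{-L/4}T$. Now let $L\to\infty$.
\end{proof}

\begin{remark}
For planar trees $\Psi(w)=1-1/(w+1)$ and $m(\theta)=e^\theta$. The factor $m(\theta)$ then amounts to replacing $h$ by $h+1$, in agreement with the first pole used in \cite{DU}. Conversely, \eqref{laplace} shows that $m$ can be an exponential only if $f$ is a M\"obius map. For every other family, no fixed shift of $h$ makes \eqref{theta} valid throughout the range $h\asymp N^{1/3}$. For binary trees, \eqref{conv} takes the form $(e^\theta-1)m=m*m$.
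\end{remark}

\section{The case $N/h^3\to\infty$}\label{sec:4}

\subsection{Estimates at an intermediate level}\label{sec:4.1}

We now fix the radius first and consider a level $j$ at which $x_j=X_j(r)$ has just left the neighbourhood of $1$. The subtrees of height at most $j$ then serve as building blocks, with sizes spread out on the scale $j^3$.

\begin{lem}\label{lem:base}
Assume \eqref{hyp} and that $f(y)\to\infty$ as $y\uparrow R$. Fix $r_1>1$ and $1<y_1<y_2$. Suppose that $1<r\le r_1$, $j\ge2$ and $y_1\le x_j\le y_2$, and put $s=j^3$. Then
\begin{equation}\label{jr}
j=\frac\pi{\sqrt{b\log r}}+O(1),
\end{equation}
and the following statements hold, with constants depending only on $f,r_1,y_1,y_2$.
\begin{itemize}
\item[i)] $|X_j(re^\tau)|\le C$ for complex $\tau$ with $|\tau|\le c/s$.
\item[ii)] $|X_j(re^{it})|\le x_j\big(1-c\min\{1,s^2t^2\}\big)$ for $|t|\le\pi$.
\item[iii)] $\int_{-\pi}^\pi|Y_j(re^{it})|\,dt\le CY_j(r)/s$.
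\item[iv)] $A_{j,N}\le CNs^{-2}r^{-N}$ for $N\ge s$.
\item[v)] $M_j(r)\asymp s$ and $\mathbb ES_j^3\le Cs^3$.
\end{itemize}
\end{lem}

\begin{proof}
Statement v) follows from i) and ii). Indeed, i) and Cauchy's estimates give $\mathbb ES_j^k\le Cs^k$ for $k\le3$, statement ii) gives $V_j\ge cs^2$, and $(\mathbb ES_j^2)^2\le\mathbb ES_j\,\mathbb ES_j^3$. Note also that $x_{j-1}\le f^{-1}(y_2)<R$.

Suppose first that $r$ is bounded away from $1$. Then $j$ is bounded, since $x_{i+1}-x_i\ge(r-1)p_0$. All claims follow by compactness, where for ii) we use that $S_j$ takes each value $k+1$ with $p_k>0$. It remains to treat $r\to1$.

Let $l=\lfloor\pi/\sqrt{b\log r}\rfloor-B'$, where $B'\ge B+2$ is a fixed integer. At height $l$, the radius $r$ corresponds in \eqref{param} to some $w_0\in[-B'-1,-B']$, which we may assume to converge. By Proposition \ref{prop:inner} iii), $x_l$ tends to $\Psi(w_0)$, and $1<\Psi(w_0)<y_1$ if $B'$ is large. Since $x_{i+1}\ge f(x_i)$, it follows that $0<j-l\le C$. This proves \eqref{jr}.

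We next verify i)--iv) at level $l$. Replacing $r$ by $re^{c/l^3}$ moves $w_0$ by less than $1$, so i) follows from Proposition \ref{prop:inner} i). Statement iii) follows from \eqref{dom}, since $Y_l(r)$ has a positive limit. Statement iv) follows from Lemma \ref{lem:upper}, since $Q(l)\ge N\log r$.

For ii), Proposition \ref{prop:inner} i) and Lemma \ref{lem:outer} give $|X_l(re^{it})|\le1+C/(l^3|t|)$. This suffices when $l^3|t|$ exceeds a large constant. For the remaining $t$, we use that
\[
X_l(re^{\tau/l^3})\to\Psi\big(w_0+b\tau/(2\pi^2)\big)
\]
locally uniformly in a strip around the imaginary axis, and hence with all derivatives. By Lemma \ref{lem:m}, $\Psi(w_0+i\eta)/\Psi(w_0)$ is the characteristic function of a law with a non-zero absolutely continuous part. So its modulus is less than $1$ for $\eta\ne0$ and the variance is positive, which gives ii).

Finally, i)--iv) pass from a level $i<j$ to the next, with new constants. For i) and ii) this follows from \eqref{rec}, because $x_i$ stays in a compact subinterval of $(1,R)$. For iii) it follows from \eqref{mono}. For iv) we use that iii) implies $E_{i+1,N}\le Cr^{-N}/s$. As $j-l$ is bounded, the lemma follows.
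\end{proof}

\subsection{The number of trees}\label{sec:4.2}

If $f$ is a polynomial of degree $D$, we write $N_h=(D^h-1)/(D-1)$ for the largest size of a tree of height $h$.

\begin{thm}\label{thm:saddle}
Assume \eqref{hyp}, $h\ge2$ and $N/h^3\to\infty$. Suppose that either
\begin{itemize}
\item[a)] $f$ is a polynomial and $N\le(1-\delta)N_h$ for a fixed $\delta>0$, or
\item[b)] $f(y)=e^{y-1}$.
\end{itemize}
Let $r$ be the unique positive solution of $M_h(r)=N$. Then
\begin{equation}\label{saddle}
A_{h,N}\sim E_{h,N}\sim\frac{X_h(r)\,r^{-N}}{\sqrt{2\pi V_h(r)}} .
\end{equation}
\end{thm}

\begin{proof}
The function $M_h$ increases from $1$ to $N_h$ in case a) and to $\infty$ in case b), so $r$ is well defined. By \eqref{rec},
\begin{equation}\label{Mrec}
M_{i+1}=1+\frac{x_if'(x_i)}{f(x_i)}\,M_i .
\end{equation}
In case a) we have $yf'(y)/f(y)=D(1-O(1/y))$, and $\sum_{i\ge1}1/x_i=O(1/r)$ for large $r$. Hence $M_h(r)\ge N_h(1-C/r)$, and $r$ is bounded by some $r_1$. In case b) we put $r_1=10e$.

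For $h\ge h_0$, Proposition \ref{prop:inner} i) and Cauchy's estimate show that $M_h=O(h^3)$ at the radius given by $w_0=-B-1$. Thus
\begin{equation}\label{rlower}
\log r\ge\frac{\pi^2}{b(h+B+1)^2}.
\end{equation}
Bounded $h$ occurs only in case b), and then $r\to\infty$.

Let $y_1$ be a large constant, equal to $10$ in case b). If $r\le r_1$, let $j\ge2$ be minimal with $x_j\ge y_1$, so that Lemma \ref{lem:base} applies. By \eqref{jr} and \eqref{rlower}, $s=j^3=O(h^3)$, and so $N/s\to\infty$. Moreover $h>j$, since otherwise $N\le rX_j'(r)/p_0\le Cs$. If $r>r_1$, which happens only in case b), we take $j=s=1$. Then $x_1=r/e>10$ and $S_1=1$, and statements iii)--v) of the lemma are trivial for $N\geq 2$.

In all cases, \eqref{mono} and statements iii) and iv) give
\begin{equation}\label{below}
\int_{-\pi}^\pi|Y_{h-1}(re^{it})|\,dt\le\frac{Cx_{h-1}}s,\qquad A_{h-1,N}\le\frac{Cr^{-N}}s\Big(\frac Ns+x_{h-1}\Big).
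\end{equation}
We now evaluate
\begin{equation}\label{cauchy}
E_{h,N}\,r^N=\frac1{2\pi}\int_{-\pi}^\pi Y_h(re^{it})e^{-iNt}dt .
\end{equation}

\medskip\noindent\emph{Case a).} Put $\nu=D^{h-j}$. We take $y_1$ so large that $|f(y)/(p_Dy^D)-1|\le\frac12$ and $|f(y)|\ge4|y|$ for $|y|\ge y_1/2$. By Lemma \ref{lem:base} i) there is $c_1>0$ such that $z=re^\tau$ satisfies $|X_j(z)/x_j-1|\le\frac12$ and $|z|\ge\frac12$ on the disc $|\tau|\le2c_1/s$. On this disc $|X_{i+1}|\ge2|X_i|$ for $i\ge j$. The analytic functions
\[
L_i=\log X_i(z)+\frac{\log(p_Dz)}{D-1}
\]
satisfy $L_{i+1}=DL_i+O(1/|X_i|)$. Consequently $G=\lim_iD^{-i}\log X_i$ exists on the disc, and
\begin{equation}\label{green}
L_h=D^hG(z)+O(1/|X_h(z)|)=O(\nu).
\end{equation}
By Cauchy's estimates, the $k$th derivative of $\log X_h(re^\tau)$ is $O(\nu s^k)$ for $|\tau|\le c_1/s$ and $k\le3$. In particular $N\le C\nu s$, so $\nu\to\infty$.

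Let $F$ be the $(h-j)$-fold iterate of $y\mapsto rf(y)$. For real $y\ge y_1/2$ the quantity $yF'(y)/F(y)$ is a product of factors $D(1-O(2^{-i}/y))$, $0\le i<h-j$, and is thus of order $\nu$. Since $|X_h(re^{it})|\le F(|X_j(re^{it})|)$, Lemma \ref{lem:base} ii) yields
\begin{equation}\label{decay}
|X_h(re^{it})|\le x_h\exp\big(-c\nu\min\{1,s^2t^2\}\big).
\end{equation}
Comparing $F(x_j)$ with $F(x_j/2)$ gives in the same way $x_h\ge e^{c\nu}$. Both bounds also hold at the levels $h-1$ and $h-2$. From \eqref{decay}, \eqref{Mrec} and Lemma \ref{lem:base} v) we conclude that
\begin{equation}\label{ordera}
V_h\asymp\nu s^2,\qquad N\asymp\nu s .
\end{equation}

For $|t|\le c_1/s$ we have $Y_h=X_h(1+o(1))$ uniformly, and
\[
X_h(re^{it})e^{-iNt}=x_h\exp\big(-\tfrac12V_ht^2+O(\nu s^3|t|^3)\big).
\]
By \eqref{decay} and dominated convergence, this range contributes $(1+o(1))x_h/\sqrt{2\pi V_h}$ to \eqref{cauchy}.

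For $|t|\ge c_1/s$, both $|X_{h-1}|$ and $|X_{h-2}|$ are at most $Ce^{-c\nu}x_{h-1}$. Hence $|q(X_{h-1},X_{h-2})|\le Ce^{-c\nu}x_{h-1}^{D-1}$. By \eqref{prod} and \eqref{below}, this range contributes $O(e^{-c\nu}x_h/s)$. The same bound holds for $A_{h-1,N}r^N$, by \eqref{below}. Both are negligible, since $\sqrt{V_h}\asymp s\sqrt\nu$.

\medskip\noindent\emph{Case b).} Here $x_{i+1}=re^{x_i-1}$, and $S_{i+1}-1$ is a sum of a Poisson number, with mean $x_i$, of independent copies of $S_i$. For $i\ge j$ we have $x_i\ge10$ and $x_{i+1}\ge x_i^2$. Put $x=x_{h-1}$ and $M=M_{h-1}$, and note that $x_{h-2}\le1+\log x$. By \eqref{Mrec},
\begin{equation}\label{orderb}
\frac Ns\asymp\prod_{i=j}^{h-1}x_i\in[x,x^2],\qquad M\le Cs(\log x)^2 .
\end{equation}
In particular, $x\to\infty$.

Let $\rho_i=\mathbb ES_i^3/M_i^3$. The third moment of $S_{i+1}-1$ equals $x_i\mathbb ES_i^3+3x_i^2M_i\mathbb ES_i^2+x_i^3M_i^3$. With Minkowski's inequality this gives
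\[
\rho_{i+1}\le\rho_i/x_i^2+3\sqrt{\rho_i}/x_i+1\le\rho_i/2+1 .
\]
So $\rho_i$ is bounded for $i\ge j$, and $V_h=x\,\mathbb ES_{h-1}^2\asymp xM^2$.

The characteristic functions $\chi_i$ of $S_i$ satisfy $\chi_{i+1}(t)=\exp\big(it+x_i(\chi_i(t)-1)\big)$. Hence $1-|\chi_{i+1}|\ge\min\{\frac12,1-\Re\chi_i\}$, and by induction
\begin{equation}\label{rechi}
1-\Re\chi_{h-1}(t)\ge c\min\{1,s^2t^2\}.
\end{equation}
The induction starts from Lemma \ref{lem:base} ii), or from $\chi_1(t)=e^{it}$ if $j=1$.

Let $c_1$ be small. For $|t|\le c_1/M$ we have
\[
\chi_h(t)e^{-iNt}=\exp\big(-\tfrac12V_ht^2+O(xM^3|t|^3)\big),
\]
where the error term is at most $V_ht^2/4$. Also $\Re X_{h-1}\ge x/2$, so that $Y_h=X_h(1+o(1))$. This range contributes $(1+o(1))x_h/\sqrt{2\pi V_h}$ to \eqref{cauchy}.

For $|t|\ge c_1/M$, the bounds \eqref{orderb} and \eqref{rechi} give $\Re X_{h-1}\le x-\sqrt x$. The same is true of $|X_{h-2}|$. As $q$ is the average of $f'$ over the segment joining its arguments, $|zq(X_{h-1},X_{h-2})|\le x_he^{-\sqrt x}$. By \eqref{prod} and \eqref{below}, this range contributes $O(xe^{-\sqrt x}x_h/s)$. Finally $A_{h-1,N}r^N=O(x^2/s)$. Both are negligible, since $x_h\ge e^{x-1}$ and $\sqrt{V_h}\le Csx$.
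\end{proof}

For polynomial $f$ the result can be expressed through the single function
\[
G(r)=\lim_{h\to\infty}D^{-h}\log X_h(r),\qquad r>1 .
\]
This is the form obtained in \cite{FO84} for $N\asymp D^h$. For binary trees, $G(r)$ is the Green function of the Mandelbrot set at the point $r/4$.

\begin{cor}\label{cor:FO}
In case a) of Theorem \ref{thm:saddle}, the equation $D^h\varrho\,G'(\varrho)=N$ eventually has a unique solution $\varrho>1$, and
\[
A_{h,N}\sim E_{h,N}\sim\frac{(p_D\varrho)^{-1/(D-1)}\,\varrho^{-N}\exp\big(D^hG(\varrho)\big)}{\sqrt{2\pi D^h\big(\varrho\,G'(\varrho)+\varrho^2G''(\varrho)\big)}} .
\]
\end{cor}

\begin{proof}
The function $\Lambda(\tau)=D^hG(re^\tau)$ is convex, being a limit of convex functions. By \eqref{green} and Cauchy's estimates, $\Lambda'(0)=N+O(s)$, and $\Lambda''(\tau)\sim V_h\asymp\nu s^2$ for $\tau=o(1/s)$. Hence $\Lambda'(\tau)=N$ has a unique root, and it is $O(1/(\nu s))$. Between $0$ and this root, $\Lambda(\tau)-N\tau$ changes by $O(1/\nu)$. The claim now follows from \eqref{saddle} and \eqref{green}.
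\end{proof}

If $f$ has a pole, so does $X_h$. The next theorem shows that this pole dominates as soon as $h\ll N^{1/3}$. It applies in particular to every rational $f$ that is not a polynomial.

\begin{thm}\label{thm:pole}
Assume \eqref{hyp} and that $f$ extends meromorphically to a neighbourhood of $R<\infty$, with $f(y)\sim\kappa(1-y/R)^{-a}$ for an integer $a\ge1$. Let $h\ge3$ and $N/h^3\to\infty$, and define $r$ by $X_{h-1}(r)=R$. Then
\[
A_{h,N}\sim E_{h,N}\sim\frac{\kappa\,N^{a-1}\,r^{1-N}}{(a-1)!\,M_{h-1}(r)^a}.
\]
\end{thm}

\begin{proof}
We have $1<r\le R/p_0$. Lemma \ref{lem:base} applies with $j=h-1$ at the radius $r$, and by its part i) also at all radii in $[r,re^{c/s}]$. With $M=M_j(r)\asymp s$,
\[
X_j(re^\tau)=R\big(1+M\tau+O(s^2|\tau|^2)\big).
\]
Thus, for small $c_1$, the function $(s\tau)^aX_h(re^\tau)$ is analytic and uniformly bounded for $|\tau|\le2c_1/s$. Its value at $0$ is $\kappa r(-s/M)^a$.

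By Lemma \ref{lem:base} ii) there is $c_2\in(0,c_1)$ such that $|X_j(re^\tau)|\le R-c$ when $0\le\Re\tau\le c_2/s$ and $c_1/s\le|\Im\tau|\le\pi$. Hence $r$ is the only singularity of $Y_h$ in the closed disc of radius $\varrho=re^{c_2/s}$.

On the boundary circle, $Y_h=O(1)$ for $|t|\le c_1/s$, while $|Y_h|\le C|Y_j|$ elsewhere by \eqref{prod}. By Lemma \ref{lem:base} iii) and iv), the Cauchy integral over this circle and $A_{h-1,N}$ are both $O(Ns^{-2}\varrho^{-N})=o(r^{-N}/s)$. The pole contributes
\[
-r^{-N}\operatorname*{Res}_{\tau=0}X_h(re^\tau)e^{-N\tau}=\frac{\kappa N^{a-1}r^{1-N}}{(a-1)!\,M^a}\big(1+O(s/N)\big),
\]
which is at least $cr^{-N}/s$. This proves the theorem.
\end{proof}

\subsection{The rate of decay}\label{sec:4.3}

We end with explicit asymptotics for the logarithm of the proportion of short trees. As usual, $\log^*N$ is the number of times the logarithm must be applied to $N$ to reach a value at most $1$.

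\begin{cor}\label{cor:rate}
Assume \eqref{hyp} and $h=o(\sqrt N)$.
\begin{itemize}
\item[i)] If $h/\log N\to\infty$, then $\log(A_{h,N}/A_N)\sim-\pi^2N/(bh^2)$.
\item[ii)] Let $\ell(N)=\log_DN$ if $f$ is a polynomial of degree $D$, let $\ell(N)=\log^*N$ if $f(y)=e^{y-1}$, and let $\ell(N)=0$ if $f$ is as in Theorem \ref{thm:pole}. If $h-\ell(N)\to\infty$, then
\[
\log\frac{A_{h,N}}{A_N}\sim-\frac{\pi^2N}{b\,(h-\ell(N))^2}.
\]
\end{itemize}
\end{cor}

\begin{proof}
i) For bounded $\theta$, Theorem \ref{thm:cross} gives $A_{h,N}/A_N\asymp(N/h^2)^{3/2}e^{-\pi^2N/(bh^2)}$. So let $\theta\to\infty$. Then $\log N=o(N/h^2)$, and the upper bound follows from Lemma \ref{lem:upper}.

For the lower bound, choose $d\ge2$ with $p_d>0$ and let $k=\lfloor\log_d\theta\rfloor$, which is $o(h)$. Consider the trees in which all vertices of the first $k$ generations have $d$ children. We require the $d^k$ subtrees rooted in the next generation to have height at most $h-k$ and prescribed sizes, differing by at most $1$. These sizes are of order $h^3$. Applying Theorem \ref{thm:cross} to each subtree gives
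\[
\log A_{h,N}\ge-\frac{\pi^2N}{b(h-k)^2}-C\theta\log h,
\]
and $\theta\log h=o(N/h^2)$.

ii) By i) we may assume $h=O(\log N)$, so that Theorem \ref{thm:saddle} or Theorem \ref{thm:pole} applies. We use the notation of their proofs and claim that $j\sim h-\ell(N)$.

In the case of a pole, $j=h-1$. For a polynomial, \eqref{ordera} gives $j-3\log_Dj=h-\log_DN+O(1)$. For the exponential, the recursion $x_{i+1}=re^{x_i-1}$ and \eqref{orderb} give $h-j\le\log^*N+O(1)$. This excludes $j=1$, so $r\le r_1$. The same two relations then give $h-j=\log^*(N/j^3)+O(1)=\log^*N+O(1)$. The claim follows.

In the two cases of Theorem \ref{thm:saddle} we have $\log x_h=O(N/s)$ and $c\le V_h\le CN^2$. In all three cases, therefore,
\[
\log A_{h,N}=-N\log r+O(N/j^3+\log N),
\]
and \eqref{jr} completes the proof.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:inner}}

Constants may depend on $f$ and $K$, but not on the large integers $J$ and $B$ chosen below. The threshold $h_0$ is chosen last. We have $|\eps|\asymp1/h$. Put $P=\pi/\eps=h-w$, and let $d(\zeta)$ be the distance from $\zeta\in\mathbb C$ to $P\mathbb Z$.

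\medskip\noindent\emph{Position of the lattice $P\mathbb Z$.} With $\tau=t/\log r$, which is bounded and satisfies $|\tau|\asymp h^2|t|$, we have
\[
w-w_0=(h-w_0)\big(1-(1+i\tau)^{-1/2}\big).
\]
Hence $|w-w_0|\asymp|\Im w|\asymp h^3|t|$. It follows that $|w-x|\asymp|w_0|+x+h^3|t|$ for all $x\ge0$. In particular $|w|\asymp|w_0|+h^3|t|$, so $cB\le|w|\le Ch$, and $|j-P|\asymp h-j+|w|$ for $0\le j\le h$.

For $k\ge2$ we have $|j-kP|\ge ch$, because $\Re P\ge3h/4$ if $\tau$ is small and $|\Im P|\ge ch$ otherwise. For $k\le0$ we have $|j-kP|\ge j$. Altogether,
\begin{equation}\label{dj}
d(j)\asymp\min\{j,\;h-j+|w|\},\qquad 1\le j\le h .
\end{equation}

\medskip\noindent\emph{A single step.} The numbers $u_j=b(X_j(z)-1)$ satisfy $u_{j+1}=u_j+v(u_j)$, where
\[
v(u)=b(z-1)+zg(u)-u,\qquad z=e^{\eps^2/b}.
\]
We substitute
\[
u=-\eps\cot\eps\zeta,\qquad \sigma(\zeta)=\frac{\sin\eps\zeta}\eps,\qquad U=\frac{du}{d\zeta}=u^2+\eps^2=\sigma^{-2}.
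\]
For $|\zeta|\le3h$ the product $\eps\zeta$ is bounded. Writing $d=d(\zeta)$, we then have $|\sigma|\asymp d$ and $|u|+|\eps|\le C/d$. If $d$ is large, it follows that
\begin{equation}\label{v}
v=U+g_3u^3+\eps^2u/b+O(d^{-4})=U\big(1+O(1/d)\big).
\end{equation}
On the segment from $u$ to $u+v$ we have $x^2+\eps^2=U+2u(x-u)+O(d^{-4})\ne0$. Therefore $u+v=-\eps\cot\eps\zeta'$, where
\begin{align*}
\zeta'-\zeta=\int_u^{u+v}\frac{dx}{x^2+\eps^2}&=\frac vU-\frac{uv^2}{U^2}+O(d^{-2})\\
&=1-\alpha u+\beta\,\frac{\eps^2u}U+O(d^{-2}),
\end{align*}
with $\beta=1/b-g_3$. The two middle terms are $O(1/d)$. They are removed by the function
\[
H(\zeta)=\zeta-\alpha\log\sigma(\zeta)+\tfrac12\beta\sin^2\eps\zeta .
\]
Indeed, $H'=1+\alpha u-\beta\eps^2u/U$ and $H''=O(d^{-2})$. Continuing the logarithm along $[\zeta,\zeta']$, we obtain
\begin{equation}\label{step}
H(\zeta')-H(\zeta)=1+O\big(d(\zeta)^{-2}\big).
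\end{equation}

\medskip\noindent\emph{The orbit.} For fixed $J$ and $h\to\infty$, the number $-1/u_J$ tends uniformly to $\xi_J$, defined in subsection \ref{sec:2.2}. We can thus write $u_J=-\eps\cot\eps\zeta_J$ with $\zeta_J=\xi_J+o(1)$. Starting from the principal logarithm at $\zeta_J$, define $\zeta_{j+1}=\zeta_j'$. We claim that, if $J$ and $B$ are large, this is possible up to $j=h$, and
\begin{equation}\label{claim}
|\zeta_j-j|\le C\log d(j)\le d(j)/4,\qquad J\le j\le h .
\end{equation}
By \eqref{dj}, $d(j)\ge c\min\{J,B\}$ is large, so the second inequality is automatic. The first holds for $j=J$ by \eqref{omega}.

Assume $|\zeta_i-i|\le d(i)/4$ for $J\le i<j$. Then $\zeta_j$ is defined. The linear interpolation $\zeta(x)$ of these points satisfies $|\zeta(x)-x|\le d(x)/2$ on $[J,j]$, so the segments $[x,\zeta(x)]$ avoid the zeros of $\sigma$. Since $|\sigma'/\sigma|\le C/d$, we get
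\[
\log\sigma(\zeta_j)=\log\sigma(j)+O(1),
\]
where the last logarithm is continued along the real axis.

The argument of $\sigma(x)$ is bounded for $0<x\le h$. For real $\eps$ this is clear, since $\eps h<\pi$. For $\Im\eps>0$ it follows from $\sin\eps x=\frac i2e^{-i\eps x}(1-e^{2i\eps x})$, where the last factor has positive real part. The case $\Im\eps<0$ is symmetric. Thus $H(\zeta_j)=\zeta_j+O(\log d(j))$.

On the other hand, $\sum_{i=J}^hd(i)^{-2}\le C$ by \eqref{dj}. So \eqref{step} and \eqref{omega} give $H(\zeta_j)=j+O(1)$. Comparing the two expressions proves \eqref{claim}.

\medskip\noindent\emph{Statements i) and ii).} By \eqref{claim} and \eqref{v}, for $J\le j\le h$,
\[
|u_j|\le C/d(j),\qquad bY_{j+1}(z)=\sigma(\zeta_j)^{-2}\big(1+O(1/d(j))\big).
\]
For $t=0$ the first bound shows that $X_j(r)<R$ for all $j\le h$, so the series converge. The estimates in i) follow from \eqref{dj}. For ii) we use $\sigma(\zeta)=-\sigma(\zeta-P)$, together with $\zeta_{h-1}-P=w+O(\log|w|)$ and $\eps w\to0$.

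\medskip\noindent\emph{Statement iii).} Below, $o(1)$ refers to $h\to\infty$ with $l$ fixed. Put $\eta_l=-1/u_{h-l}$. By \eqref{claim},
\[
\eta_l=\zeta_{h-l}-P+o(1)=w-l+O(\log|w-l|).
\]
For $B$ large, $\eta_l$ therefore stays in a compact subset of $\Omega$. Since $u_{j+1}=g(u_j)+O(h^{-2})$, the functional equation of $\Phi$ gives
\begin{equation}\label{shift}
\Phi(\eta_0)=\Phi(\eta_l)+l+o(1).
\end{equation}

Now let $l\ge J$ be large. We have $\zeta_l=\xi_l+o(1)$. Since $\Re P>h$, we have $0<\Re\eps x<\pi$ and hence $\Re\sin\eps x>0$ for $0<x\le h$. Also $\arg\eps\to0$. By \eqref{claim}, the logarithms in $H(\zeta_l)$ and $H(\zeta_{h-l})$ are therefore principal values, and
\begin{align*}
H(\zeta_l)&=\xi_l-\alpha\log\xi_l+o(1),\\
H(\zeta_{h-l})&=P+\eta_l-\alpha\log(-\eta_l)+o(1).
\end{align*}
By \eqref{step} and \eqref{dj}, the difference of these two quantities is $h-2l+O(1/l)$. Using \eqref{omega}, \eqref{fatou} and \eqref{shift}, we find
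\[
\limsup_{h\to\infty}|\Phi(\eta_0)-w_\infty-\omega|\le e_l,\qquad\text{where } e_l\to0\text{ as }l\to\infty .
\]
Hence $\Phi(\eta_0)\to w_\infty+\omega$, and $\Phi(\eta_1)\to w_\infty-1+\omega$ by \eqref{shift}. In view of \eqref{defPsi}, this is statement iii). \qed

\end{document}
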